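# A short proof of the existence of the normal form for lower dimensional elliptic tori in planetary systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Giorgilli, Locatelli and Sansottera on the normal form near lower dimensional elliptic tori of planetary type. Rotational symmetry makes the averaged transversal quadratic part a Hermitian form, which need not be diagonalized until the end. The problem then reduces to a Newton iteration with one generating function per step and one smallness condition. No hypothesis on the transversal frequencies is needed, and the excluded frequencies have measure $O(\sqrt\epsilon)$.

## 1. Introduction

A nearly integrable Hamiltonian system may carry invariant tori of every dimension between that of a periodic orbit and that of a Kolmogorov torus. In the planetary problem the elliptic ones continue the circular coplanar motions. Their special feature is that the transversal frequencies are as small as the perturbation itself, and one of them may vanish.

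The general theory goes back to Melnikov [14], Eliasson [6] and Kuksin [12], and was developed by Pöschel [15, 16]. Multiple transversal frequencies were treated by You [18] and by Li and Yi [13].

For planetary systems, Biasco, Chierchia and Valdinoci [2, 3] obtained elliptic tori by combining a preliminary averaging with Pöschel's theorem. Giorgilli, Locatelli and Sansottera [9] proved a normal form theorem which allows a vanishing frequency, by showing that the algorithm of [17] converges. Caracciolo [4] adapted their proof to transversal frequencies of order one. Our purpose is to prove the theorem of [9] by a much shorter argument.

Three choices account for the simplification.

1. It is observed in [9] that the symmetry forbids averaged terms of type $z_i$ and $z_iz_j$, where $z$ denotes the complex transversal variables. What is left is a Hermitian form, and we accept *all* of it as normal form. No divisor with Fourier index $k=0$ then occurs, so the smallness of the transversal frequencies is no obstacle and they can be regarded as part of the perturbation.
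2. The Taylor–Fourier coefficients are taken in the Banach algebra of Lipschitz functions of the parameter. Each estimate therefore already includes the dependence on the parameter.
3. At each step we discard the resonances of all orders, with a Diophantine constant that is halved every time. No non-resonance condition has to be passed on to the next step.

The ingredients are known, and our contribution is their combination. The Newton scheme is Kolmogorov's [11], in the Lie series form of [1], and lemma 2 is a classical estimate (see [8]). Non-diagonal normal forms appear in [18, 13], and Hermitian ones in the work of Eliasson and Kuksin [7]. The splitting of the Hamiltonian by degree, with a finite Neumann series for the homological equation, is described in general form by Corsi, Feola and Procesi [5]. Weighted Lipschitz norms, the rescaling and the measure estimate along lines are as in [16]. Renewing the Diophantine condition at each step is familiar from reducibility theory, see e.g. [10].

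We now state the result. Let $(p,q)\in\mathcal O_1\times\mathbb T^{n_1}$ be action-angle variables and $(x,y)\in\mathcal O_2$ further canonical variables, where $\mathcal O_1\subset\mathbb R^{n_1}$ and $\mathcal O_2\subset\mathbb R^{2n_2}$ are open neighbourhoods of the origin. The parameter $\omega$ ranges over an open set $\mathcal U\subset\mathbb R^{n_1}$. We write $\mathrm m$ for Lebesgue measure and $|\cdot|$ for the $\ell^1$-norm of integer vectors.

**Theorem 1.** *Consider the family*
$$
\mathcal H=\omega\cdot p+h(p;\omega)+\epsilon f(p,q,x,y;\omega)\tag{1}
$$
*and assume that*

*(a) $h$ and $f$ are real analytic on $\mathcal O_1\times\mathbb T^{n_1}\times\mathcal O_2\times\mathcal U$;*

*(b) $h=O(\|p\|^2)$;*

*(c) for all $\vartheta\in\mathbb T$, the function $f$ is invariant under*
$$
q_j\mapsto q_j+\vartheta\quad(1\le j\le n_1),\qquad (x,y)\mapsto(x\cos\vartheta+y\sin\vartheta,\ y\cos\vartheta-x\sin\vartheta).\tag{2}
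$$

*Fix a closed cube $\mathcal K\subset\mathcal U$ and $\tau>n_1$. Then there are $c_*,C_*>0$ such that the following holds for $0<\gamma\le1$ and $0\le\epsilon\le c_*\gamma^2$. There is a compact set $\mathcal U^{(\infty)}\subset\mathcal K$ with $\mathrm m(\mathcal K\setminus\mathcal U^{(\infty)})\le C_*\gamma$, and for each $\omega\in\mathcal U^{(\infty)}$ there is a real analytic canonical transformation $\psi$ such that*
$$
\mathcal H\circ\psi=\mathrm{const}+\omega^{(\infty)}\cdot P+\epsilon\sum_{j=1}^{n_2}\frac{\Omega_j^{(\infty)}}2\,(X_j^2+Y_j^2)+o\big(\|P\|+\|(X,Y)\|^2\big).\tag{3}
$$
*The map $\psi$ is defined on a neighbourhood of the torus $P=0$, $X=Y=0$ which does not depend on $\epsilon$ or $\omega$. The frequencies are real and non-resonant:*
$$
\big|k\cdot\omega^{(\infty)}+\epsilon\, l\cdot\Omega^{(\infty)}\big|\ge\gamma|k|^{-\tau}\qquad\text{for } k\in\mathbb Z^{n_1}\setminus\{0\},\ l\in\mathbb Z^{n_2},\ |l|\le2.\tag{4}
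$$

The main theorem of [9] concerns the analytic family, invariant under (2),
$$
\omega\cdot p+\epsilon\sum_{j=1}^{n_2}\frac{\Omega^{(0)}_j(\omega)}2(x_j^2+y_j^2)+\epsilon(\mathcal F_0+\mathcal F_1+\mathcal F_2)+\mathcal F_{\rm int}(p;\omega)+\epsilon\mathcal F_{\rm n.i.}.\tag{5}
$$
Here $\mathcal F_j$ has degree $j$ in $(p,x,y)$ when $p$ is counted twice, $\mathcal F_2$ has zero average over $q$, the last two terms are $o(\|p\|+\|(x,y)\|^2)$, and the $\Omega_j^{(0)}$ are distinct. That theorem asserts that, for all small $\epsilon$, the normal form (3) exists on a non-resonant set of positive measure. The additive constant is dropped in [9].

This is a special case of theorem 1. Take $h=\mathcal F_{\rm int}$, let $f$ be the coefficient of $\epsilon$ in (5), fix $\gamma$ with $C_*\gamma<\mathrm m(\mathcal K)$, and put $\epsilon^\star=c_*\gamma^2$. The $\Omega_j^{(0)}$ need not be distinct. For the family (5) we shall also show that, with a suitable numbering,
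$$
\|\omega^{(\infty)}-\omega\|+\epsilon\,\|\Omega^{(\infty)}-\Omega^{(0)}\|\le C_*\,\epsilon^2\gamma^{-3}.\tag{6}
$$
Choosing instead $\gamma=\sqrt{\epsilon/c_*}$ bounds the excluded measure by $O(\epsilon^{1/2})$, where [9] obtains $O(\epsilon^{1/6})$. On the other hand, our iteration differs from the order-by-order algorithm of [9, 17], which is designed for computer algebra, and we make no claim about that algorithm.

Section 2 describes the normalization step and section 3 introduces the norms. Section 4 proves convergence and section 5 estimates the resonant set. Theorem 1 is proved in section 6. The appendix contains the proofs of two elementary lemmas. No result of KAM theory is assumed.

## 2. Formal algorithm

This section contains the algebra of the construction. We work with Hamiltonians
$$
H=\omega\cdot p+\gamma G.
$$
A rescaling, given in section 3, brings (1) to this form with $G$ small.

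### 2.1 Initial settings

Put $z=(x+iy)/\sqrt2$ and $\bar z=(x-iy)/\sqrt2$, regarded as independent complex variables. The Poisson bracket is
$$
\{g,u\}=g_q\cdot u_p-g_p\cdot u_q+i\,(g_z\cdot u_{\bar z}-g_{\bar z}\cdot u_z),
$$
and $L_\chi g=\{g,\chi\}$. We expand functions as $g=\sum_\alpha g_\alpha(\omega)e_\alpha$, where
$$
e_\alpha=p^mz^a\bar z^{\,b}e^{ik\cdot q},\qquad \deg\alpha=2|m|+|a|+|b|,\qquad |\alpha|=|m|+|a|+|b|+|k|.
$$
The bracket of terms of degrees $d$ and $d'$ has degree $d+d'-2$. We denote by $\langle g\rangle$ the average over $q$, and by $\Pi g$ the sum of the terms with $\deg\alpha\le2$ and $k\ne0$.

Call $g$ *admissible* if it is real for real $(p,q,x,y)$ and invariant under (2). Invariance means that $g_\alpha=0$ unless $k_1+\dots+k_{n_1}=|a|-|b|$. Admissibility is preserved by brackets, by averaging and by truncation in the degree.

We split an admissible $G$ as
$$
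G=Z+F+R,
$$
where $F=\Pi G$, the part $R$ contains the terms of degree at least 3, and $Z$ contains those with $\deg\alpha\le2$ and $k=0$. The terms of $Z$ have $|a|=|b|$, so
$$
Z=E+\beta\cdot p+\sum_{i,j}A_{ij}\bar z_iz_j\qquad\text{with $E,\beta$ real and $A$ Hermitian.}\tag{7}
$$
The *frequencies* of $G$ are the vector $\varpi=\omega+\gamma\beta$ and the eigenvalues $\lambda_1\le\dots\le\lambda_{n_2}$ of $\gamma A$.

A unitary substitution $z=Uw$, $\bar z=\bar U\bar w$ is real and canonical, and it preserves the degree. For a suitable $U$ it turns $N:=\omega\cdot p+\gamma Z$ into
$$
\gamma E+\varpi\cdot p+\sum_j\lambda_jw_j\bar w_j.\tag{8}
$$
Thus it suffices to remove $F$.

### 2.2 The normalization step

Let $\Lambda u=\gamma^{-1}\{u,N\}$, and let $V_k$ be the span of the monomials of degree at most 2 with Fourier index $k$. The dimension of $V_k$ does not depend on $k$. The operator $\Lambda$ preserves the degree and acts on $V_k$ as
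$$
\Lambda_k=i\gamma^{-1}(k\cdot\varpi)\,\mathrm{Id}+\Big\{\,\cdot\,,\sum_{i,j}A_{ij}\bar z_iz_j\Big\}.\tag{9}
$$
By (8), the monomials $p^mw^a\bar w^be^{ik\cdot q}$ form an eigenbasis, with eigenvalues $i\gamma^{-1}\big(k\cdot\varpi+(a-b)\cdot\lambda\big)$.

We say that $G$ is *$\delta$-non-resonant* at $\omega$ if
$$
|k\cdot\varpi+l\cdot\lambda|\ge\gamma\delta|k|^{-\tau}\qquad\text{for all } k\ne0,\ |l|\le2.\tag{10}
$$
In that case $\Lambda$ is invertible on the range of $\Pi$. Since $N$ is admissible, $\Lambda$ commutes with complex conjugation and with (2). Hence $\Lambda^{-1}$ preserves admissibility as well as the degree.

Put $Tu=\Pi\{R,u\}$. We determine the generating function $\chi=\Pi\chi$ from the homological equation
$$
\Lambda\chi=F+T\chi.\tag{11}
$$
The operator $T$ raises the degree by at least one, and only the degrees $0,1,2$ are present. So $(\Lambda^{-1}T)^3=0$, and (11) has the admissible solution
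$$
\chi=\big(1+\Lambda^{-1}T+(\Lambda^{-1}T)^2\big)\Lambda^{-1}F.\tag{12}
$$
By (11),
$$
D:=\gamma^{-1}\{H,\chi\}=-F+(1-\Pi)\{R,\chi\}+\{F,\chi\}.\tag{13}
$$
Let $\phi$ be the time-one flow of $\chi$. The Lie series gives $H\circ\phi=\omega\cdot p+\gamma G^+$, with the admissible function
$$
G^+=G+D+D',\qquad D'=\sum_{j\ge1}\frac{L_\chi^jD}{(j+1)!}.\tag{14}
$$
It follows that
$$
\Pi G^+=\Pi\big(\{F,\chi\}+D'\big),\tag{15}
$$
which is quadratically small in $F$. The algorithm consists in repeating this step.

## 3. Analytical settings

For a compact set $W\subset\mathcal K$ and a function $u:W\to\mathbb C$ we put
$$
|u|_W=\sup_W|u|+\gamma\operatorname{Lip}_W u,
$$
where the Lipschitz constant refers to the maximum norm in $\omega$. This norm is complete and satisfies $|uv|_W\le|u|_W|v|_W$. For $s\ge0$ we define
$$
\|g\|_{s,W}=\sum_\alpha|g_\alpha|_W\,e^{s|\alpha|},
$$
and we omit $W$ when it is clear. This norm is complete too. It does not increase when $s$ or $W$ is reduced, or when terms are deleted. For each $\omega\in W$ it bounds $|g|$ on
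$$
\mathcal D_s=\big\{\,|p_j|,\,|z_j|,\,|\bar z_j|<e^s,\ \ |\operatorname{Im}q_j|<s\,\big\}.
$$
The letter $C$ denotes constants which may depend on $n_1,n_2,\tau,\mathcal K,h,f$, but never on $\gamma,\epsilon,\rho,\delta,s,W$ or the step.

Let $S_\rho(p,q,z,\bar z)=(\rho^2p,q,\rho z,\rho\bar z)$. This map multiplies the symplectic form by $\rho^2$.

**Lemma 1.** *Under the hypotheses of theorem 1 there are $\sigma\in(0,1]$ and $\rho_0>0$ with the following property. For $0<\rho\le\rho_0$ one has $\rho^{-2}\mathcal H\circ S_\rho=\omega\cdot p+\gamma G$, where $G$ is admissible and*
$$
\|G\|_{\sigma,\mathcal K}\le\frac C\gamma\Big(\rho^2+\frac\epsilon{\rho^2}\Big),\qquad \|G-\langle G\rangle\|_{\sigma,\mathcal K}\le\frac{C\epsilon}{\gamma\rho^2}.
$$

From now on $\sigma$ is fixed.

**Lemma 2.** *Let $0<\delta\le s$ and $\eta=\delta^{-2}\|\chi\|_s$. Then*
$$
\frac1{j!}\|L_\chi^jg\|_{s-\delta}\le\eta^j\|g\|_s\qquad(j\ge0).
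$$
*If $\eta\le1/2$, the time-one flow $\phi$ of $\chi$ maps $\mathcal D_{s-\delta}$ holomorphically into $\mathcal D_s$, and $g\circ\phi=\sum_jL_\chi^jg/j!$ whenever $\|g\|_s<\infty$.*

Both lemmas are proved in the appendix.

## 4. Convergence of the normalization algorithm

We now estimate the objects constructed in section 2. The size of the set of parameters that survive plays no role until section 5.

### 4.1 Small divisors and the estimate of one step

In this subsection $G$ is admissible, with
$$
\|G\|_{s,W}\le\tfrac14,\qquad 0<7\delta\le s\le\sigma,
$$
and $W'$ is the set of $\omega\in W$ at which $G$ is $\delta$-non-resonant. The frequencies are continuous on $W$, so $W'$ is compact.

**Lemma 3.** *If $u=\Pi u$ and $\delta\le t\le\sigma$, then*
$$
\|\Lambda^{-1}u\|_{t-\delta,W'}\le C\delta^{-2\tau-3}\|u\|_{t,W'}.
$$

*Proof.* Regard $\Lambda_k$ as a matrix in the basis $\{e_\alpha\}$ of $V_k$. The passage to the eigenbasis is induced by a unitary matrix $U$, so it is bounded, together with its inverse, uniformly in $k$ and $\omega$. Hence (10) gives
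$$
\sup_{W'}\|\Lambda_k^{-1}\|\le C|k|^\tau\delta^{-1}.
$$
From (9) and $\|G\|_{s,W}\le1/4$ we get $\gamma\operatorname{Lip}\Lambda_k\le C|k|$. The identity
$$
\Lambda_k^{-1}(\omega)-\Lambda_k^{-1}(\omega')=\Lambda_k^{-1}(\omega)\big[\Lambda_k(\omega')-\Lambda_k(\omega)\big]\Lambda_k^{-1}(\omega')
$$
now shows that every entry of $\Lambda_k^{-1}$ has $|\cdot|_{W'}$-norm at most $C|k|^{2\tau+1}\delta^{-2}$. No regularity of $U$ in $\omega$ has been used. To conclude, note that $|k|\le|\alpha|\le|k|+2$ on $V_k$, and that $|k|^{2\tau+1}e^{-\delta|k|}\le C\delta^{-2\tau-1}$. ∎

**Lemma 4.** *Let $\mu=12\tau+30$. There is a constant $C_0$ with the following property. If*
$$
\theta:=C_0\,\delta^{-\mu}\|\Pi G\|_{s,W}\le1,
$$
*then the normalization step is defined for $\omega\in W'$, and $\phi$ maps $\mathcal D_{s-7\delta}$ into $\mathcal D_s$. Moreover, with $\|\cdot\|=\|\cdot\|_{s,W}$ and $\|\cdot\|_+=\|\cdot\|_{s-7\delta,W'}$,*
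$$
\|G^+-G\|_+\le\theta,\qquad\|\Pi G^+\|_+\le\theta\,\|\Pi G\|,\qquad\|g\circ\phi-g\|_+\le\theta\,\|g\|\tag{16}
$$
*for every $g$ of finite norm, and*
$$
\|\langle G^+-G\rangle\|_+\le\theta\,\|G-\langle G\rangle\|.\tag{17}
$$

*Proof.* Each term of (12) contains $\Lambda^{-1}$ at most three times and $T$ at most twice. We reduce $s$ by $\delta$ for each factor. By lemma 3, a factor $\Lambda^{-1}$ costs $C\delta^{-2\tau-3}$. By lemma 2 with $j=1$, a factor $T$ costs $\delta^{-2}$. Therefore
$$
\eta:=\delta^{-2}\|\chi\|_{s-5\delta,W'}\le M\|F\|,\qquad M=C_1\delta^{-6\tau-15},
$$
for some constant $C_1\ge2$.

Put $C_0=3C_1^2$, so that $\theta=3M^2\|F\|$ and $2\eta\le\theta\le1$. Lemma 2 then gives the assertion on $\phi$ and the bound $\|g\circ\phi-g\|_+\le2\eta\|g\|\le\theta\|g\|$. Applied to (13) and (14), it also gives
$$
\|D\|_{s-6\delta,W'}\le\|F\|+\eta\|G\|\le M\|F\|,\qquad\|D'\|_+\le2\eta M\|F\|\le2M^2\|F\|^2.
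$$
Hence $\|G^+-G\|_+\le2M\|F\|\le\theta$. By (15),
$$
\|\Pi G^+\|_+\le\eta\|F\|+2M^2\|F\|^2\le\theta\|F\|.
$$

Finally $\langle\chi\rangle=0$, so the bracket of $\chi$ with a function independent of $q$ has zero average. Thus $\langle D\rangle=\langle\{G-\langle G\rangle,\chi\}\rangle$. Since $\|F\|\le\|G-\langle G\rangle\|$, inequality (17) follows in the same way as the last estimate. ∎

### 4.2 The iteration

Put $\delta_r=2^{-r-5}\sigma$, $s_0=\sigma$ and $s_{r+1}=s_r-7\delta_r$, so that $s_r>\sigma/2$ for all $r$. We start from $W_0=\mathcal K$ and an admissible $G_0$. Given $G_r$ on $W_r$, we set
$$
W_{r+1}=\{\omega\in W_r:\ G_r\text{ is $\delta_r$-non-resonant at }\omega\},\qquad G_{r+1}=G_r^+,
$$
and we denote the corresponding flow by $\phi_r$. Let $W_\infty=\bigcap_rW_r$.

**Proposition 1.** *There is $c>0$, independent of $\gamma$, such that the following holds if $\|G_0\|_{\sigma,\mathcal K}\le c$.*

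*(i) All steps are defined, and $\|G_r\|_{s_r,W_r}\le1/4$.*

*(ii) The sequence $G_r$ converges in $\|\cdot\|_{\sigma/2,W_\infty}$ to an admissible $G_\infty$ with $\Pi G_\infty=0$.*

*(iii) For each $\omega\in W_\infty$ there is a real, holomorphic, injective canonical map $\Phi:\mathcal D_{\sigma/4}\to\mathcal D_\sigma$ such that*
$$
(\omega\cdot p+\gamma G_0)\circ\Phi=\omega\cdot p+\gamma G_\infty.
$$

*(iv) One has $\|\langle G_\infty-G_0\rangle\|_{0,W_\infty}\le C\|G_0-\langle G_0\rangle\|_{\sigma,\mathcal K}^2$.*

*Proof.* Let $\theta_r=C_0\delta_r^{-\mu}\|\Pi G_r\|_{s_r,W_r}$. Choose $c\le1/8$ so small that $\theta_0\le2^{-\mu-1}$. By induction, lemma 4 applies at every step and gives
$$
\theta_{r+1}\le2^\mu\theta_r^2\le\tfrac12\theta_r,\qquad\|G_{r+1}\|_{s_{r+1},W_{r+1}}\le c+\theta_0+\dots+\theta_r\le c+2\theta_0\le\tfrac14.
$$
This proves (i). Statement (ii) follows from (16), because $\sum_r\theta_r<\infty$.

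For (iii), let $\Phi_r=\phi_0\circ\dots\circ\phi_{r-1}$, which maps $\mathcal D_{s_r}$ into $\mathcal D_\sigma$. Since $\prod_r(1+\theta_r)\le2$, the last inequality in (16) yields
$$
\|g\circ\Phi_{r+1}-g\circ\Phi_r\|_{\sigma/2,W_\infty}\le2\theta_r\|g\|_{\sigma,\mathcal K}.
$$
Apply this to $g=p_j,\,z_j,\,\bar z_j,\,e^{iq_j}$, noting that $|e^{iq_j}|\ge e^{-1}$ on $\mathcal D_\sigma$. For $c$ small, $\Phi_r$ then converges uniformly on $\mathcal D_{\sigma/2}$ to a holomorphic map $\Phi$ which differs from the identity by at most $C\theta_0$.

The limit is real and canonical, because the derivatives converge as well. After a further reduction of $c$, it maps $\mathcal D_{\sigma/4}$ into $\mathcal D_\sigma$, and by Cauchy's estimate $\Phi-\mathrm{id}$ has Lipschitz constant less than 1 there. Hence $\Phi$ is injective on $\mathcal D_{\sigma/4}$. It remains to pass to the limit in $(\omega\cdot p+\gamma G_0)\circ\Phi_r=\omega\cdot p+\gamma G_r$.

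For (iv), use (17) at the first step and the first inequality in (16) afterwards. The left side of (iv) is then at most
$$
\theta_0\|G_0-\langle G_0\rangle\|_{\sigma,\mathcal K}+2^{\mu+1}\theta_0^2,
$$
and $\theta_0\le C\|G_0-\langle G_0\rangle\|_{\sigma,\mathcal K}$. ∎

## 5. Measure of the resonant regions

The bound $\|G_r\|\le1/4$ controls Lipschitz constants, and this is all that the measure estimate requires. We use Weyl's inequality: the $j$-th eigenvalues, in increasing order, of two Hermitian matrices $A$ and $A'$ differ by at most the operator norm of $A-A'$, and hence by at most $\sum_{i,j}|A_{ij}-A'_{ij}|$.

**Proposition 2.** *Let $G$ be admissible with $\|G\|_{0,W}\le1/4$, and let $\delta>0$. The set of $\omega\in W$ at which $G$ is not $\delta$-non-resonant has measure at most $C\gamma\delta$.*

*Proof.* Fix $k\ne0$ and $|l|\le2$, choose $n$ with $|k_n|$ maximal, and put $d(\omega)=k\cdot\varpi+l\cdot\lambda$. By (7) and Weyl's inequality,
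$$
\operatorname{Lip}_W(d-k\cdot\omega)\le|k_n|\sum_j|\beta_j|_W+2\sum_{i,j}|A_{ij}|_W\le2|k_n|\,\|G\|_{0,W}\le\tfrac12|k_n|.
$$
If $\omega,\omega'\in W$ differ only in the $n$-th coordinate, it follows that
$$
|d(\omega)-d(\omega')|\ge\tfrac12|\omega_n-\omega'_n|.
$$
So the set $\{\omega\in W:|d(\omega)|<\gamma\delta|k|^{-\tau}\}$ meets each line parallel to the $n$-th axis in a set of diameter at most $4\gamma\delta|k|^{-\tau}$. By Fubini's theorem its measure is at most $C\gamma\delta|k|^{-\tau}$. The sum over $k$ and $l$ converges because $\tau>n_1$. ∎

## 6. Proof of theorem 1

Apply lemma 1 with $\rho^2=c_1\gamma$, where $c_1\le\rho_0^2$, and call the resulting function $G_0$. For $\epsilon\le c_*\gamma^2$ we get
$$
\|G_0\|_{\sigma,\mathcal K}\le C(c_1+c_*/c_1).
$$
We choose first $c_1$ and then $c_*$ so that the right side is at most $c$. Proposition 1 then applies.

Let $\mathcal U^{(\infty)}$ be the compact set of $\omega\in W_\infty$ at which $G_\infty$ is $1$-non-resonant. Proposition 2, applied to every $G_r$ and to $G_\infty$, gives
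$$
\mathrm m\big(\mathcal K\setminus\mathcal U^{(\infty)}\big)\le C\gamma\Big(1+\sum_r\delta_r\Big)\le C_*\gamma.
$$

Fix $\omega\in\mathcal U^{(\infty)}$. Let $\varpi$ and $\lambda$ be the frequencies of $G_\infty$, and let $U$ be the corresponding unitary substitution in (8). The map
$$
\psi=S_\rho\circ\Phi\circ U\circ S_\rho^{-1}
$$
is real analytic and canonical. It is defined for $\max_j|P_j|<\rho^2$ and $\sum_j(X_j^2+Y_j^2)<\rho^2$. We have
$$
\mathcal H\circ\psi=\rho^2\,(\omega\cdot p+\gamma G_\infty)\circ U\circ S_\rho^{-1}.
$$
The operation $g\mapsto\rho^2g\circ S_\rho^{-1}$ leaves the terms of degree 2 unchanged. Since $\Pi G_\infty=0$, formula (8) gives
$$
\mathcal H\circ\psi=\mathrm{const}+\varpi\cdot P+\sum_j\frac{\lambda_j}2(X_j^2+Y_j^2)+\text{terms of degree at least }3.
$$
The last terms are $o(\|P\|+\|(X,Y)\|^2)$. This is (3), with $\omega^{(\infty)}=\varpi$ and $\epsilon\Omega^{(\infty)}=\lambda$. If $\epsilon=0$, all generating functions vanish and $\lambda=0$, so any $\Omega^{(\infty)}$ will do. Inequality (4) is (10) with $\delta=1$. The theorem is proved. ∎

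We finally check (6). For the family (5), the coefficients (7) of $G_0$ are $\beta=0$ and $\gamma A=\epsilon\operatorname{diag}\Omega^{(0)}$. Lemma 1 gives $\|G_0-\langle G_0\rangle\|_{\sigma,\mathcal K}\le C\epsilon\gamma^{-2}$. By proposition 1(iv), the whole iteration changes $\gamma\beta$ and $\gamma A$ by at most $C\epsilon^2\gamma^{-3}$. Weyl's inequality now gives (6), after a permutation of the pairs $(X_j,Y_j)$ and an increase of $C_*$.

## A. Technicalities

### A.1 The rescaled Hamiltonian

*Proof of lemma 1.* The set $\{0\}\times\mathbb T^{n_1}\times\{0\}\times\mathcal K$ is compact. So there are $\xi>0$ and $\sigma\in(0,1]$ such that $h$ and $f$ extend to bounded holomorphic functions for
$$
|p_j|\le\xi^2,\qquad|z_j|,\,|\bar z_j|\le\xi,\qquad|\operatorname{Im}q_j|\le2\sigma,
$$
and for $\omega$ in a complex neighbourhood of $\mathcal K$. We take $\xi$ so small that the real points of this domain lie in $\mathcal O_1\times\mathbb T^{n_1}\times\mathcal O_2$. Since $\mathcal K$ is convex and $\gamma\le1$, Cauchy's estimates give
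$$
|f_\alpha|_{\mathcal K}+|h_\alpha|_{\mathcal K}\le C\xi^{-\deg\alpha}e^{-2\sigma|k|}.
$$
Composition with $S_\rho$ multiplies the coefficient of $e_\alpha$ by $\rho^{\deg\alpha}$, and $e^{\sigma|\alpha|}\le e^{\deg\alpha+\sigma|k|}$. For $\rho\le\rho_0=\xi/(2e)$ we obtain
$$
\|f\circ S_\rho\|_{\sigma,\mathcal K}\le C\sum_\alpha(e\rho/\xi)^{\deg\alpha}e^{-\sigma|k|}\le C.
$$
By (b), $h$ contains only terms of degree at least 4, so the same computation gives $\|h\circ S_\rho\|_{\sigma,\mathcal K}\le C\rho^4$. Now $\gamma G=\rho^{-2}(h+\epsilon f)\circ S_\rho$ is admissible by (c), and $h$ does not depend on $q$. Both estimates follow. ∎

### A.2 Estimates for Lie series

*Proof of lemma 2.* For $\alpha=(m,a,b,k)$ and $\alpha'=(m',a',b',k')$ one has
$$
\{e_\alpha,e_{\alpha'}\}=i\sum_j(k_jm'_j-m_jk'_j)\frac{e_\alpha e_{\alpha'}}{p_j}+i\sum_j(a_jb'_j-b_ja'_j)\frac{e_\alpha e_{\alpha'}}{z_j\bar z_j}.
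$$
This is a combination of monomials $e_{\alpha''}$ with $|\alpha''|\le|\alpha|+|\alpha'|$, and the moduli of its coefficients add up to at most $|\alpha||\alpha'|$. We use the algebra property of $|\cdot|_W$ and the inequality $ve^{-dv}\le1/(ed)$ for $v\ge0$, $d>0$. For $0\le t<t'\le s$ they give
$$
\|\{u,\chi\}\|_t\le\frac{\|u\|_{t'}\,\|\chi\|_s}{e^2\,(t'-t)(s-t)}.
$$
Apply this $j$ times, with $t=s-n\delta/j$ and $t'=t+\delta/j$ for $n=1,\dots,j$. Since $j^j\le e^jj!$,
$$
\|L_\chi^jg\|_{s-\delta}\le\frac{j^{2j}}{e^{2j}j!}\,\eta^j\|g\|_s\le j!\,\eta^j\|g\|_s.
$$

Now let $\eta\le1/2$. On $\mathcal D_{s-\delta/2}$ every first derivative of $\chi$ is bounded by
$$
\sum_\alpha|\chi_\alpha|_W\,|\alpha|\,e^{(s-\delta/2)|\alpha|}\le\frac{2\|\chi\|_s}{e\delta}\le\frac\delta e.
$$
The polydisc of radius $\delta/2$ about any point of $\mathcal D_{s-\delta}$ lies in $\mathcal D_{s-\delta/2}$. So the flow $\phi^t$ starting in $\mathcal D_{s-\delta}$ exists and stays in $\mathcal D_{s-\delta/2}$ for complex times $|t|<e/2$. The Taylor series of $t\mapsto g\circ\phi^t$ is $\sum_jt^jL_\chi^jg/j!$, and since $e/2>1$ it may be evaluated at $t=1$. ∎
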